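\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[A short derivation of the SBE from a degenerate lattice gas]{A short derivation of the stochastic Burgers equation\\ from a degenerate lattice gas}
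\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blondel, Gon\c{c}alves and Simon proved that the equilibrium density fluctuations of the weakly asymmetric porous medium model converge to the stochastic Burgers equation. We give a short proof of their theorem and of the second order Boltzmann-Gibbs principle on which it rests. The degeneracy of the rates is removed by one inequality: the Dirichlet form of the constrained dynamics controls the unconstrained gradients in $L^{4/3}$, although it does not control them in $L^2$. One telescoping identity then gives the principle for every local function and every block size. There is no decomposition into good and bad boxes, no multi-scale analysis, no spectral gap and no equivalence of ensembles.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic Burgers equation (SBE) governs the slope of an interface evolving by the Kardar-Parisi-Zhang equation \cite{KPZ}. It is expected to describe the density fluctuations of one-dimensional conservative systems with a weak drift. Bertini and Giacomin \cite{BG} confirmed this for simple exclusion through a microscopic Cole-Hopf transformation. For systems without such a transformation, Gon\c{c}alves and Jara \cite{GJ} introduced \emph{energy solutions}. This notion was refined in \cite{GuJ}, and uniqueness was proved by Gubinelli and Perkowski \cite{GP}. The model-dependent part of the method is the \emph{second order Boltzmann-Gibbs principle}, which replaces a local function, under a space-time integral, by a quadratic function of the density in a block.

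The first proofs of this principle \cite{GJ,GJSe} combine a spectral gap estimate, the equivalence of ensembles and an iteration over dyadic scales. For polynomial functions, \cite{GJSi} dispenses with the first two tools and keeps the iteration. Jara and Moreno Flores \cite{JM1,JM2} treated certain interacting diffusions without any iteration. They write the difference between a site variable and a block average as a telescopic sum, and collect all terms belonging to the same bond before estimating them; see also \cite{Hay}. These shorter arguments use a Dirichlet form which dominates the squared $L^2$ norms of the gradients across the bonds.

This property fails for the \emph{porous medium model} of \cite{GLT}, where a particle needs other particles nearby in order to jump, and some configurations cannot move at all. Blondel, Gon\c{c}alves and Simon \cite{BGS} nevertheless proved the principle for this model, and deduced a crossover from the Ornstein-Uhlenbeck process to the SBE. They split the quadratic term into five pieces and treat one of them by dyadic iteration. Each resulting term is restricted to the event that an auxiliary box contains a \emph{mobile cluster} of particles, and the complementary event is estimated separately. Terms of degree three or more require a further five-term decomposition with two block sizes. We know of no other proof for this model.

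We replace all of this by two short steps. The first is the inequality
\begin{equation}\label{eq:intro}
\sum_{z\in\Z}\|\nabla_z f\|_{4/3}^2\le C\,\cD(f),
\end{equation}
where $\nabla_z$ is the unconstrained exchange gradient and $\cD$ is the Dirichlet form of the constrained dynamics. It involves no box and no error term. With $2$ in place of $4/3$ it is false, but the loss of exponent only means that we compute fourth moments of sums of independent variables instead of second moments. The second step is the identity \eqref{eq:identity}. Multiplied by a monomial, it handles all degrees at once. The resulting principle holds for all local functions, all block sizes and time-dependent weights, so every constraint parameter and every density are covered by the same computation.

Several ingredients are borrowed. The telescoping and the regrouping by bonds are those of \cite{JM1}. Performing a forbidden exchange with a mobile cluster goes back to \cite{BT,GLT}, is used in \cite{BGS}, and is developed in general in \cite{Sh1}. Paths of unbounded random length are used in \cite{Sh2} to bound a diffusion coefficient. Trading degenerate weights for a lower exponent by H\"older's inequality is a familiar device for random conductances, see for instance \cite{ADS}. The passage from the principle to the SBE follows \cite{GJ}, and, as in \cite{BGS}, we quote uniqueness from \cite{GP}. Our contribution is \eqref{eq:intro} and the one-scale proof for arbitrary local functions that it makes possible. No result of \cite{BGS} is used.

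The paper is organized as follows. Section \ref{sec:model} describes the model, and Section \ref{sec:results} states the convergence theorem. Section \ref{sec:conv} derives that theorem from the Boltzmann-Gibbs principle. The principle is stated and proved in Section \ref{sec:BG}, and its consequences are collected in Section \ref{sec:cor}. These last two sections rely only on Section \ref{sec:model}.

\section{The microscopic dynamics}\label{sec:model}

\subsection{Description of the model}
Fix an integer $m\ge2$, real numbers $b$ and $\gamma\ge\frac12$, and a density $\rho\in(0,1)$. Configurations are elements $\eta$ of $\{0,1\}^\Z$, and a function is \emph{local} if it depends on finitely many coordinates. Let $\sigma_x\eta$ be $\eta$ with the values at $x$ and $x+1$ exchanged, and let $\nabla_xf=f\circ\sigma_x-f$. Translations are defined by $(\tau_x\eta)(y)=\eta(x+y)$ and $\tau_xf=f\circ\tau_x$. The constraint at the bond $\{x,x+1\}$ is
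\begin{equation}\label{eq:c}
c_x(\eta)=\sum_{k=1}^m\ \prod_{\substack{j=k-m\\ j\ne0,1}}^{k}\eta(x+j).
\end{equation}
For $n$ large enough that $p_\pm=\frac12\pm\frac b{2n^\gamma}$ are nonnegative, the generator is
\[
\cL_nf=\sum_{x\in\Z}q_x\nabla_xf,\qquad
q_x=c_x\big\{p_+\eta(x)(1-\eta(x+1))+p_-\eta(x+1)(1-\eta(x))\big\}.
\]
It defines a Feller process $(\eta_t)$, and local functions form a core \cite[Chapter I]{Lig}.

\subsection{Invariant measures}
Let $\nu_\alpha$ be the Bernoulli product measure of density $\alpha$, and $\nu=\nu_\rho$. We write $\|\cdot\|_p$ for the norm of $L^p(\nu)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\nu)$. Set
\[
\xi_x=\eta(x)-\rho,\qquad \chi=\rho(1-\rho),\qquad D=m\rho^{m-1}.
\]
The generator splits as
\[
\cL_n=\frac12\sum_xc_x\nabla_x+\frac b{2n^\gamma}\sum_xa_x\nabla_x,\qquad a_x=c_x(\xi_x-\xi_{x+1}).
\]
Each $\sigma_x$ preserves $\nu$ and $c_x$, so the first sum is symmetric. For local $f,g$, the same change of variables gives
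\[
\langle g,a_x\nabla_xf\rangle+\langle f,a_x\nabla_xg\rangle=-2\nu(a_xfg).
\]
By \eqref{eq:grad} below the right-hand side sums to zero over $x$, so the second sum is antisymmetric. Hence $\nu$ is invariant, time reversal changes $b$ into $-b$, and
\begin{equation}\label{eq:D}
\cD(f):=\langle f,-\cL_nf\rangle=\frac14\sum_x\|\sqrt{c_x}\,\nabla_xf\|_2^2 .
\end{equation}
The process is always started from $\nu$, and $\E$ denotes the expectation. Constants $C$ may depend on the parameters of the model and on the fixed local functions and test functions under consideration, but never on $n$ or on a block size $\ell$.

We need one static estimate. For $V\in\ell^2(\Z)$ put $|V|^2=\sum_xV(x)^2$.

\begin{lemma}\label{lem:static}
If $p\ge2$ and $\psi$ is a mean zero function of $k$ consecutive coordinates, then
\[
\Big\|\sum_xV(x)\tau_x\psi\Big\|_p\le C_p\sqrt k\,\|\psi\|_p\,|V| .
\]
\end{lemma}

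\begin{proof}
For independent centered variables, the Marcinkiewicz-Zygmund inequality gives $\|\sum X_i\|_p^2\le C_p^2\sum\|X_i\|_p^2$. Apply this to each residue class of $x$ modulo $k$, and add the $k$ bounds using the Cauchy-Schwarz inequality.
\end{proof}

In particular, the block average and its centered square,
\[
\zeta_\ell=\frac1\ell\sum_{j=1}^\ell\xi_j,\qquad Q_\ell=\zeta_\ell^2-\frac\chi\ell,
\]
satisfy, for every $p\ge2$,
\begin{equation}\label{eq:block}
\|\zeta_\ell\|_p\le C_p\,\ell^{-1/2},\qquad \|Q_\ell\|_p\le C_p\,\ell^{-1}.
\end{equation}

\subsection{Blocked configurations}
If all particles are more than $m$ sites apart, none of them can jump. On the other hand, call $\sigma_x$ \emph{legal} at $\eta$ if $\eta(x)=\eta(x+1)$ or $c_x(\eta)\ge1$. In that case
\begin{equation}\label{eq:legal}
|\nabla_xf(\eta)|\le\sqrt{c_x(\eta)}\,|\nabla_xf(\eta)|.
\end{equation}
Formula \eqref{eq:c} shows the following.
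\begin{itemize}
\item[(L)] If an interval of $m+1$ sites contains at most one hole, then every nearest neighbour exchange inside that interval is legal.
\end{itemize}
Thus a run of $m$ consecutive particles can always move. It will serve as our mobile cluster.

\subsection{Density current}
For a local function $f$, put
\[
\varphi_f(\alpha)=\nu_\alpha(f),\qquad \bar f=f-\varphi_f(\rho),\qquad f^\circ=\bar f-\varphi_f'(\rho)\,\xi_0 .
\]

\begin{proposition}\label{prop:current}
There is a local function $h$ with $\varphi_h(\alpha)=\alpha^m$ such that
\begin{equation}\label{eq:grad}
a_x=\tau_xh-\tau_{x+1}h .
\end{equation}
Moreover $\cL_n\eta(x)=j_{x-1}-j_x$, where
\[
j_x=\tfrac12(\tau_xh-\tau_{x+1}h)+n^{-\gamma}\tau_xw,\qquad w=\tfrac b2\,c_0\,(\xi_0-\xi_1)^2,
\]
and $F(\alpha):=\varphi_w(\alpha)=bm\alpha^m(1-\alpha)$.
\end{proposition}

\begin{proof}
For $0\le k\le m$, let $\pi_k$ be the product of the $\eta(j)$ over $k-m\le j\le k$, $j\neq0$. Then $a_0=\sum_{k=1}^m(\tau_1\pi_{k-1}-\pi_k)$ and $\pi_m=\tau_{m+1}\pi_0$. So $h=\sum_{k=1}^m\tau_k\pi_0-\sum_{k=1}^{m-1}\pi_k$ has the required properties. The rest follows from $j_x=q_x(\xi_x-\xi_{x+1})$.
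\end{proof}

\section{Main results}\label{sec:results}

\subsection{Definitions}
We observe the system on the diffusive time scale, in a frame moving at the characteristic velocity $v_n=n^{2-\gamma}F'(\rho)$. The \emph{density fluctuation field} acts on Schwartz functions $H\in\cS(\R)$ by
\[
\cY^n_t(H)=\frac1{\sqrt n}\sum_{x\in\Z}H(u_x(t))\big(\eta_{tn^2}(x)-\rho\big),\qquad u_x(t)=\frac{x-v_nt}n .
\]

\subsection{Stationary energy solutions of the stochastic Burgers equation}
For $\lambda\in\R$, consider
\begin{equation}\label{eq:sbe}
d\cY_t=\tfrac12D\,\Delta\cY_t\,dt-\lambda\,\nabla(\cY_t^2)\,dt+\sqrt{D\chi}\;\nabla d\mathcal W_t,
\end{equation}
where $d\mathcal W$ is a space-time white noise. Let $\iota_\eps(u)=\eps^{-1}\mathbf 1_{(u,u+\eps]}$. If each $\cY_r$ is a white noise, it extends to test functions in $L^2(\R)$, and we can define
\[
\cB^\eps_{s,t}(H)=\int_s^t\int_\R\cY_r(\iota_\eps(u))^2\,H'(u)\,du\,dr .
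\]

\begin{definition}\label{def:energy}
A process $\cY$ with paths in $C(\R_+,\cS'(\R))$ is a \emph{stationary energy solution} of \eqref{eq:sbe} if the following conditions hold for all $H\in\cS(\R)$.
\begin{enumerate}
\item Each $\cY_t$ is a white noise of variance $\chi$.
\item There is a constant $\kappa$, independent of $H$, such that for $s<t$ and $0<\delta<\eps<1$,
\[
\E\big[(\cB^\eps_{s,t}(H)-\cB^\delta_{s,t}(H))^2\big]\le\kappa\,\eps\,(t-s)\,\|H'\|^2_{L^2(\R)} .
\]
The $L^2$ limit $\cB_t(H)=\lim_{\eps\to0}\cB^\eps_{0,t}(H)$ has a version in $C(\R_+,\cS'(\R))$, and $\cB(H)$ has zero quadratic variation.
\item In the filtration generated by $(\cY,\cB)$, the process
\[
\cY_t(H)-\cY_0(H)-\frac D2\int_0^t\cY_s(H'')\,ds-\lambda\cB_t(H)
\]
is a continuous martingale with quadratic variation $D\chi\|H'\|^2_{L^2(\R)}\,t$.
\item For every $T>0$, the pair $(\cY_{T-t},\cB_T-\cB_{T-t})_{t\le T}$ satisfies (3) with $-\lambda$ in place of $\lambda$.
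\end{enumerate}
\end{definition}

We use the following theorem of Gubinelli and Perkowski \cite[Theorem 2.4 and Remark 2.7]{GP}: \emph{for each $\lambda\in\R$, any two stationary energy solutions of \eqref{eq:sbe} have the same law.} When $\lambda=0$, conditions (1) and (3) are the martingale problem of the stationary Ornstein-Uhlenbeck process.

\subsection{Statement of the convergence result}

\begin{theorem}\label{thm:main}
Let $m\ge2$, $\rho\in(0,1)$, $b\in\R$ and $T>0$. As $n\to\infty$, the field $\cY^n$ converges in law in the Skorokhod space $D([0,T],\cS'(\R))$. The limit is
\begin{enumerate}
\item the stationary Ornstein-Uhlenbeck process, that is, \eqref{eq:sbe} with $\lambda=0$, if $\gamma>\frac12$;
\item the stationary energy solution of \eqref{eq:sbe} with $\lambda=\frac12F''(\rho)$, if $\gamma=\frac12$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.2]{BGS}; we follow the numbering of the arXiv version. The nonlinear term is printed there with the opposite sign. Since $F$ is the mean current to the right, the conservation law gives the sign in \eqref{eq:sbe}, as \eqref{eq:decomp} confirms. The two equations are exchanged by $\cY\mapsto-\cY$. The variance in (3) and the change of sign in (4) are written as in \cite{GP}.
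\end{remark}

\section{Proof of the convergence}\label{sec:conv}

We deduce Theorem \ref{thm:main} from Theorem \ref{thm:BG} and Corollary \ref{cor:moments} below. For $G\in\cS(\R)$ and a mean zero local function $f$, write
\[
\cI^n_t(G,f)=\int_0^t\sum_xG(u_x(s))\,\tau_xf(\eta_{sn^2})\,ds .
\]
The weights $x\mapsto G(u_x(s))$ form a $C^1$ curve in $\ell^2(\Z)$, and $n^{-1}\sum_xG(\frac{x+a}n)^2\to\|G\|^2_{L^2(\R)}$ uniformly in $a\in\R$. By Corollary \ref{cor:moments} and stationarity,
\begin{equation}\label{eq:kolm}
\E\big[(\cI^n_t(G,f^\circ)-\cI^n_s(G,f^\circ))^2\big]\le C|t-s|^{3/2},
\end{equation}
and the left-hand side tends to $0$ as $n\to\infty$ if $\varphi_f''(\rho)=0$.

\subsection{Martingale decomposition}
Fix $H\in\cS(\R)$. Let $\nabla_nH(u)=n[H(u+\frac1n)-H(u)]$ and $\Delta_nH(u)=n[\nabla_nH(u)-\nabla_nH(u-\frac1n)]$. By Proposition \ref{prop:current} and summation by parts, $(\partial_s+n^2\cL_n)\cY^n_s(H)$ equals
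\[
\frac1{2\sqrt n}\sum_x\Delta_nH(u_x)\,\tau_x\bar h+n^{\frac12-\gamma}\sum_x\big\{\nabla_nH(u_x)\,\tau_x\bar w-F'(\rho)H'(u_x)\,\xi_x\big\},
\]
where $u_x=u_x(s)$ and the local functions are evaluated at $\eta_{sn^2}$. Replacing $\nabla_nH$ by $H'$ and $\Delta_nH$ by $H''$ creates an error $e^n_s$ with $\E[(e^n_s)^2]\le C/n$, by Lemma \ref{lem:static}. Since $\bar h=D\xi_0+h^\circ$ and $\bar w=F'(\rho)\xi_0+w^\circ$, Dynkin's formula gives
\begin{equation}\label{eq:decomp}
\cY^n_t(H)=\cY^n_0(H)+\frac D2\int_0^t\cY^n_s(H'')\,ds+\lambda_n\cB^n_t(H)+\cM^n_t(H)+\cR^n_t(H).
\end{equation}
Here $\cM^n(H)$ is a martingale, $\lambda_n=\frac12n^{\frac12-\gamma}F''(\rho)$ tends to the value $\lambda$ in Theorem \ref{thm:main}, and
\begin{align*}
\cB^n_t(H)&=\cI^n_t(H',\xi_0\xi_1),\\
\cR^n_t(H)&=\frac1{2\sqrt n}\,\cI^n_t(H'',h^\circ)+n^{\frac12-\gamma}\,\cI^n_t\big(H',w^\circ-\tfrac12F''(\rho)\xi_0\xi_1\big)+\int_0^te^n_s\,ds .
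\end{align*}
Note that $(\xi_0\xi_1)^\circ=\xi_0\xi_1$, and that $f=w-\frac12F''(\rho)\xi_0\xi_1$ has $\varphi_f''(\rho)=0$. So \eqref{eq:kolm} applies to all three terms of the form $\cI^n$, and $\cR^n_t(H)\to0$ in $L^2$ for every $t$.

\subsection{Tightness}
On $[0,T]$, the increments of the continuous processes $\cB^n(H)$, $\cR^n(H)$ and $\int_0^\cdot\cY^n_s(H'')ds$ have second moments at most $C|t-s|^{3/2}$. By Kolmogorov's criterion these processes are tight in $C([0,T])$. In particular $\cR^n(H)\to0$ uniformly, in probability.

The martingale has jumps of size at most $n^{-3/2}\|H'\|_\infty$, and its predictable bracket is
\[
\langle\cM^n(H)\rangle_t=\int_0^t\frac1n\sum_x\nabla_nH(u_x(s))^2\,q_x(\eta_{sn^2})\,ds .
\]
As $\nu(q_x)=D\chi$, Lemma \ref{lem:static} shows that the bracket converges in $L^2$ to $D\chi\|H'\|^2_{L^2(\R)}t$. Martingales with uniformly vanishing jumps, whose brackets are continuous and converge in probability to a deterministic linear function, converge to the corresponding Brownian motion \cite[Theorem 7.1.4]{EK}. This applies to $\cM^n(H)$.

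Since $\cY^n_0(H)$ is bounded in $L^2$, \eqref{eq:decomp} shows that $\cY^n(H)$ is tight, with continuous limit points. By Mitoma's theorem \cite{Mit}, a sequence of $\cS'(\R)$-valued processes is tight as soon as its evaluations at each $H$ are tight. Hence $(\cY^n,\cB^n)$ is tight. As $T$ is arbitrary, every subsequence has a further subsequence converging on all bounded time intervals to a continuous pair $(\cY,\cB)$ defined on $\R_+$. We work along such a subsequence. By uniqueness, it remains to check Definition \ref{def:energy}.

\subsection{Identification of the limit}\ 

\smallskip\noindent\textsc{Proof of (1).} This is the central limit theorem for the independent bounded variables $\eta_{tn^2}(x)$, $x\in\Z$.

\smallskip\noindent\textsc{Proof of (2).} Fix $s<t$ and $\eps>0$. Put $\ell=\lfloor\eps n\rfloor$ and
\[
X_n=\cB^n_t(H)-\cB^n_s(H),\qquad X_n^\eps=\cI^n_t(H',Q_\ell)-\cI^n_s(H',Q_\ell).
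\]
Theorem \ref{thm:BG} with $f=\xi_0\xi_1$ gives
\begin{equation}\label{eq:prelimit}
\limsup_n\E[(X_n-X_n^\eps)^2]\le C\eps(t-s)\|H'\|^2_{L^2(\R)},
\end{equation}
with $C$ independent of $H$. We pass to the limit by expanding the square. With $x=\lfloor nu+v_nr\rfloor$, we have $|u_x(r)-u|\le1/n$ and
\[
X_n^\eps=\int_s^t\int_\R H'(u_x(r))\,Z_n(r,u)\,du\,dr,\qquad Z_n(r,u)=n\,\tau_xQ_\ell(\eta_{rn^2}).
\]
The difference between $\sqrt n\,\tau_x\zeta_\ell(\eta_{rn^2})$ and $\cY^n_r(\iota_\eps(u))$ tends to $0$ in $L^2$. Also, for $G\in\cS(\R)$,
\[
\E\big[\cY^n_r(\iota_\eps(u)-G)^2\big]\longrightarrow\chi\|\iota_\eps(u)-G\|^2_{L^2(\R)},
\]
which can be made arbitrarily small. Therefore $(X_n,Z_n)$ converges, in the sense of finite-dimensional distributions, to $(X,Z)$, where
\[
X=\cB_t(H)-\cB_s(H),\qquad Z(r,u)=\cY_r(\iota_\eps(u))^2-\chi/\eps .
\]
By \eqref{eq:kolm}, $X_n$ is bounded in $L^2$. By \eqref{eq:block}, $Z_n(r,u)$ is bounded in $L^4$, uniformly in $n,r,u$. Hence $\E[X_nZ_n(r,u)]$ and $\E[Z_n(r,u)Z_n(r',u')]$ are uniformly bounded, and they converge by uniform integrability. Dominated convergence and $\int H'=0$ give
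\[
\E[X_nX_n^\eps]\to\E[X\,\cB^\eps_{s,t}(H)],\qquad \E[(X_n^\eps)^2]\to\E[\cB^\eps_{s,t}(H)^2].
\]
Finally $\E[X^2]\le\liminf\E[X_n^2]$. Thus \eqref{eq:prelimit} yields
\[
\E\big[(\cB_t(H)-\cB_s(H)-\cB^\eps_{s,t}(H))^2\big]\le C\eps(t-s)\|H'\|^2_{L^2(\R)} .
\]
This proves the energy estimate, and identifies $\cB_t(H)$ with $\lim_{\eps\to0}\cB^\eps_{0,t}(H)$. The bound $\E[X^2]\le C(t-s)^{3/2}$ shows that $\cB(H)$ has zero quadratic variation.

\smallskip\noindent\textsc{Proof of (3).} By \eqref{eq:decomp}, the process in (3) is the limit in law of $\cM^n(H)$, jointly with $(\cY^n,\cB^n)$. It is therefore a Brownian motion with the required variance. The variables $\cM^n_t(H)$ are bounded in $L^2$, and $(\cY^n,\cB^n)$ is adapted to the filtration of the particle system. So the martingale property passes to the limit in the filtration of $(\cY,\cB)$.

\smallskip\noindent\textsc{Proof of (4).} The reversed particle system has parameter $-b$, which changes the signs of $F$ and $v_n$. The process $\cY^n_{T-t}$ is its fluctuation field, with the test function shifted by $v_nT/n$, and the corresponding quadratic term is $\cB^n_T-\cB^n_{T-t}$. All the estimates above are uniform in such shifts. Hence the proof of (3) applies with $-\lambda$ in place of $\lambda$. This completes the proof of Theorem \ref{thm:main}. \qed

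\section{Second order Boltzmann-Gibbs principle}\label{sec:BG}

Write $\|V\|_{2,n}^2=n^{-1}|V|^2$.

\begin{theorem}\label{thm:BG}
For every local function $f$ there is a constant $C=C(f,m,\rho)$ such that, for all $n$, all $\ell\ge1$, all $t>0$ and every $C^1$ curve $V:[0,t]\to\ell^2(\Z)$,
\begin{multline}\label{eq:BG}
\E\bigg[\Big(\int_0^t\sum_xV_s(x)\,\tau_x\big\{f^\circ-\tfrac12\varphi_f''(\rho)\,Q_\ell\big\}(\eta_{sn^2})\,ds\Big)^2\bigg]\\
\le C\Big\{\frac\ell n+\frac{tn}{\ell^2}\Big\}\int_0^t\|V_s\|^2_{2,n}\,ds .
\end{multline}
\end{theorem}

Take $f=\xi_0\xi_y$ with $y\ne0$, and $V$ independent of time with $\|V\|_{2,n}^2\le K$. For $\ell=\lfloor\eps n\rfloor$, the upper limit of \eqref{eq:BG} as $n\to\infty$ is at most $CKt\eps$. This gives Theorem 5.1 and Corollary 5.2 of \cite{BGS}. For $y=1$, \eqref{eq:BG} is the quantitative estimate (5.2) of that paper, now with no lower bound on $\ell$.

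\subsection{Kipnis-Varadhan inequality}
For $G\in L^2(\nu)$, let $\|G\|_{-1}\in[0,\infty]$ be the best constant in the inequality $|\langle G,f\rangle|\le\|G\|_{-1}\cD(f)^{1/2}$ for local $f$. The next bound is classical, see \cite[Lemma 2.4]{KLO}. We include the short proof of the time-dependent form that we need.

\begin{lemma}\label{lem:KV}
For every $C^1$ curve $G:[0,t]\to L^2(\nu)$,
\[
\E\bigg[\Big(\int_0^tG_s(\eta_{sn^2})\,ds\Big)^2\bigg]\le\frac2{n^2}\int_0^t\|G_s\|_{-1}^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $U_s=\int_s^te^{(r-s)n^2\cL_n}G_r\,dr$. By the Markov property, the left-hand side equals $2J$, where $J=\int_0^t\langle G_s,U_s\rangle\,ds$. As $G$ is $C^1$, the function $U_s$ lies in the domain of $\cL_n$ and solves $-\partial_sU_s=n^2\cL_nU_s+G_s$ with $U_t=0$. Taking the scalar product with $U_s$ and integrating gives
\[
0\le\tfrac12\|U_0\|_2^2=J-n^2\int_0^t\langle U_s,-\cL_nU_s\rangle\,ds .
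\]
Since local functions form a core, $\langle G_s,U_s\rangle\le\|G_s\|_{-1}\langle U_s,-\cL_nU_s\rangle^{1/2}$. The Cauchy-Schwarz inequality now gives $J^2\le n^{-2}J\int_0^t\|G_s\|^2_{-1}ds$.
\end{proof}

\subsection{Path argument}
The degeneracy of the rates is dealt with entirely in the next lemma.

\begin{lemma}\label{lem:path}
There is $C=C(m,\rho)$ such that, for every local function $f$,
\begin{equation}\label{eq:path}
\sum_z\|\nabla_zf\|_{4/3}^2\le C\,\cD(f).
\end{equation}
Consequently, for any finite family of local functions $G_z$ with $G_z\circ\sigma_z=-G_z$,
\begin{equation}\label{eq:odd}
\Big\|\sum_zG_z\Big\|_{-1}^2\le C\sum_z\|G_z\|_4^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $d_y=\|\sqrt{c_y}\,\nabla_yf\|_2$ and fix $z$. For $r\ge0$, let $E_r$ be the event that the first run of $m$ consecutive particles to the right of $z+1$ starts at $z+r+2$. These events partition the configuration space up to a null set. On $E_r$, each of $\lfloor r/m\rfloor$ fixed disjoint blocks of length $m$ contains a hole, so $\nu(E_r)\le(1-\rho^m)^{\lfloor r/m\rfloor}$.

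On $E_r$ we realize $\sigma_z$ as follows. For $i=z+r+1,z+r,\dots,z+2$ in turn, apply $\sigma_i,\sigma_{i+1},\dots,\sigma_{i+m-1}$. Each such round carries the value at $i$ across the run, and moves the run one step to the left. The run now starts at $z+2$. Apply $\sigma_z$, and then undo the earlier exchanges in reverse order. Those exchanges do not touch $z$ or $z+1$, so the total effect is $\sigma_z$. All the steps are legal by (L).

This list of exchanges depends only on $z$ and $r$. It uses only the $\sigma_y$ with $z\le y\le z+r+m$, each at most $2m$ times. Write $\nabla_zf$ as a telescopic sum along the list. By \eqref{eq:legal} and the invariance of $\nu$ under permutations of sites, a step using $\sigma_y$ contributes at most $d_y$ to the $L^2$ norm on $E_r$. Hence
\[
\|\mathbf 1_{E_r}\nabla_zf\|_2\le2m\sum_{i=0}^{r+m}d_{z+i}.
\]
With $\theta=(1-\rho^m)^{1/4}<1$, H\"older's inequality gives
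\[
\|\nabla_zf\|_{4/3}\le\sum_{r\ge0}\nu(E_r)^{1/4}\|\mathbf 1_{E_r}\nabla_zf\|_2\le2m\sum_{r\ge0}\theta^{\lfloor r/m\rfloor}\sum_{i=0}^{r+m}d_{z+i}.
\]
Take the $\ell^2$ norm in $z$. Since $\sum_r(r+m+1)\theta^{\lfloor r/m\rfloor}<\infty$ and $\sum_yd_y^2=4\cD(f)$, we obtain \eqref{eq:path}.

Finally, $|\langle G_z,f\rangle|=\frac12|\langle G_z,\nabla_zf\rangle|\le\frac12\|G_z\|_4\|\nabla_zf\|_{4/3}$. Summing over $z$ with the Cauchy-Schwarz inequality proves \eqref{eq:odd}.
\end{proof}

\begin{remark}
One cannot replace $4/3$ by $2$ in \eqref{eq:path}. Let $f$ be the indicator that, in $\{1,\dots,L\}$, the particles occupy exactly the multiples of $m+1$. Only bonds near the ends of the box contribute to \eqref{eq:D}, so $\cD(f)\le C\nu(f)$. But $\sum_z\|\nabla_zf\|_2^2$ is of order $L\,\nu(f)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:BG}}
Call a family $(\psi_\ell)_{\ell\ge1}$ of mean zero local functions \emph{negligible} if \eqref{eq:BG} holds with $\psi_\ell$ in place of $f^\circ-\frac12\varphi_f''(\rho)Q_\ell$. Negligible families form a vector space. Either of the following bounds, for all finitely supported $V$, is sufficient:
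\[
\text{(a)}\ \ \Big\|\sum_xV(x)\tau_x\psi_\ell\Big\|_{-1}\le C\sqrt\ell\,|V|,\qquad\quad
\text{(b)}\ \ \Big\|\sum_xV(x)\tau_x\psi_\ell\Big\|_2\le\frac C\ell\,|V| .
\]
Indeed, both extend to $V\in\ell^2(\Z)$ by Lemma \ref{lem:static}. Then (a) gives the term $\ell/n$ by Lemma \ref{lem:KV}, and (b) gives the term $tn/\ell^2$ by the Cauchy-Schwarz inequality in time and stationarity.

\smallskip\noindent\textbf{Step 1: reduction to monomials.}
For a fixed local function $\psi$ and a fixed $y$, the function $\tau_x\nabla_y\psi$ is odd under $\sigma_{x+y}$. So $\nabla_y\psi$ satisfies (a), by \eqref{eq:odd}. For a finite set $A$ put $\xi_A=\prod_{x\in A}\xi_x$. Two sets of the same size are connected by finitely many nearest neighbour exchanges, so $\xi_A-\xi_{A'}$ is negligible whenever $|A|=|A'|$.

Expand $f=\sum_Af_A\xi_A$. Then $\varphi_f(\alpha)=\sum_Af_A(\alpha-\rho)^{|A|}$, and therefore
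\[
f^\circ-\tfrac12\varphi_f''(\rho)Q_\ell=\sum_{|A|=1}f_A(\xi_A-\xi_0)+\sum_{|A|=2}f_A(\xi_A-Q_\ell)+\sum_{|A|\ge3}f_A\xi_A .
\]
It thus suffices to show that $\xi_1\xi_2-Q_\ell$ is negligible, and that $g\,\xi_1\xi_2$ is negligible when $g=\xi_{-k}\cdots\xi_{-1}\xi_0$ with $k\ge0$.

\smallskip\noindent\textbf{Step 2: $g\,(\xi_1\xi_2-Q_\ell)$ is negligible, for these $g$ and for $g=1$.}
We have
\[
\xi_1-\zeta_\ell=\sum_{j=1}^{\ell-1}\Big(1-\frac j\ell\Big)(\xi_j-\xi_{j+1}).
\]
Multiply by $\zeta_\ell+\xi_1$, and subtract $(1-\frac1\ell)\xi_1(\xi_1-\xi_2)$ from both sides. This gives
\begin{equation}\label{eq:identity}
\xi_1\xi_2-Q_\ell=\sum_{j=1}^{\ell-1}\Big(1-\frac j\ell\Big)\big(\zeta_\ell+\mathbf 1_{j\ge2}\,\xi_1\big)(\xi_j-\xi_{j+1})+\frac{\xi_1\xi_2-\xi_1^2+\chi}\ell .
\end{equation}
Now multiply by $g$. The last term becomes $\ell^{-1}$ times a fixed mean zero local function, so it satisfies (b) by Lemma \ref{lem:static}.

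In the sum, the factor $g\,(\zeta_\ell+\mathbf 1_{j\ge2}\xi_1)$ is invariant under $\sigma_j$. Translate by $x$, multiply by $V(x)$, sum over $x$, and group the terms according to the bond $z=x+j$. The result is $\sum_z(\xi_z-\xi_{z+1})\Phi_z$, where
\[
\Phi_z=\sum_{j=1}^{\ell-1}\Big(1-\frac j\ell\Big)V(z-j)\,\tau_{z-j}(g\zeta_\ell)+\sum_{j=2}^{\ell-1}\Big(1-\frac j\ell\Big)V(z-j)\,\tau_{z-j}(g\xi_1)
\]
is invariant under $\sigma_z$. We bound the first sum by the triangle inequality, using $|g|\le1$ and \eqref{eq:block}. We bound the second by Lemma \ref{lem:static}, applied to $\psi=g\xi_1$. This gives
\[
\|\Phi_z\|_4^2\le\frac C\ell\Big(\sum_{j=1}^\ell|V(z-j)|\Big)^2+C\sum_{j=1}^\ell V(z-j)^2\le C\sum_{j=1}^\ell V(z-j)^2 .
\]
Hence $\sum_z\|\Phi_z\|_4^2\le C\ell|V|^2$, and (a) follows from \eqref{eq:odd} with $G_z=(\xi_z-\xi_{z+1})\Phi_z$.

\smallskip\noindent\textbf{Step 3: $g\,Q_\ell$ is negligible when $g=\xi_{-k}\cdots\xi_0$.}
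For $x<x'$, the product $\tau_x(gQ_\ell)\,\tau_{x'}(gQ_\ell)$ is $\xi_{x-k}$ times a function of the other coordinates, so it has mean zero. The translates of $gQ_\ell$ are therefore orthogonal. Their norm is at most $C/\ell$ by \eqref{eq:block}, which gives (b).

\smallskip
Step 2 with $g=1$ treats $\xi_1\xi_2-Q_\ell$, and Steps 2 and 3 together treat $g\,\xi_1\xi_2$. The theorem follows. \qed

\section{Corollaries of the second order Boltzmann-Gibbs principle}\label{sec:cor}

It remains to prove the two bounds used at the start of Section \ref{sec:conv}. Both come from choosing $\ell$ in Theorem \ref{thm:BG}.

\begin{corollary}\label{cor:moments}
Let $f$ and $V$ be as in Theorem \ref{thm:BG}, with $\|V_s\|^2_{2,n}\le K$ for all $s$, and put
\[
I=\E\bigg[\Big(\int_0^t\sum_xV_s(x)\,\tau_xf^\circ(\eta_{sn^2})\,ds\Big)^2\bigg].
\]
Then $I\le CKt^{3/2}$. If $\varphi_f''(\rho)=0$, then also $I\le CK(t+t^2)\,n^{-1/3}$.
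\end{corollary}

\begin{proof}
The second bound is \eqref{eq:BG} with $\ell=\lceil n^{2/3}\rceil$. For the first, Lemma \ref{lem:static} and \eqref{eq:block} give $\|\sum_xV_s(x)\tau_xQ_\ell\|_2^2\le CKn/\ell$. Together with \eqref{eq:BG}, this yields
\[
I\le CK\Big\{\frac{t\ell}n+\frac{t^2n}\ell\Big\}.
\]
If $n\sqrt t\ge1$, take $\ell=\lceil n\sqrt t\,\rceil$. Otherwise Lemma \ref{lem:static}, applied directly to $f^\circ$, gives $I\le CKt^2n\le CKt^{3/2}$.
\end{proof}

The first bound contains the first order principle \cite[Lemma 6.1]{BGS}. The second applies to every monomial $\xi_A$ with $|A|\ge3$, and so contains \cite[Lemma 6.2]{BGS} and its extension to higher degrees.

\begin{thebibliography}{99}

\bibitem{ADS} S. Andres, J.-D. Deuschel and M. Slowik, \emph{Invariance principle for the random conductance model in a degenerate ergodic environment}, Ann. Probab. 43 (2015), 1866--1891.

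\bibitem{BG} L. Bertini and G. Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. 183 (1997), 571--607.

\bibitem{BT} L. Bertini and C. Toninelli, \emph{Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle}, J. Stat. Phys. 117 (2004), 549--580.

\bibitem{BGS} O. Blondel, P. Gon\c{c}alves and M. Simon, \emph{Convergence to the stochastic Burgers equation from a degenerate microscopic dynamics}, Electron. J. Probab. 21 (2016), no. 69; arXiv:1603.08975.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GJ} P. Gon\c{c}alves and M. Jara, \emph{Nonlinear fluctuations of weakly asymmetric interacting particle systems}, Arch. Ration. Mech. Anal. 212 (2014), 597--644.

\bibitem{GJSe} P. Gon\c{c}alves, M. Jara and S. Sethuraman, \emph{A stochastic Burgers equation from a class of microscopic interactions}, Ann. Probab. 43 (2015), 286--338.

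\bibitem{GJSi} P. Gon\c{c}alves, M. Jara and M. Simon, \emph{Second order Boltzmann-Gibbs principle for polynomial functions and applications}, J. Stat. Phys. 166 (2017), 90--113.

\bibitem{GLT} P. Gon\c{c}alves, C. Landim and C. Toninelli, \emph{Hydrodynamic limit for a particle system with degenerate rates}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009), 887--909.

\bibitem{GuJ} M. Gubinelli and M. Jara, \emph{Regularization by noise and stochastic Burgers equations}, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013), 325--350.

\bibitem{GP} M. Gubinelli and N. Perkowski, \emph{Energy solutions of KPZ are unique}, J. Amer. Math. Soc. 31 (2018), 427--471; arXiv:1508.07764.

\bibitem{Hay} K. Hayashi, \emph{Equilibrium fluctuations for totally asymmetric interacting particle systems}, arXiv:2201.01987.

\bibitem{JM1} M. Jara and G. R. Moreno Flores, \emph{Scaling of the Sasamoto-Spohn model in equilibrium}, Electron. Commun. Probab. 24 (2019); arXiv:1810.09875.

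\bibitem{JM2} M. Jara and G. R. Moreno Flores, \emph{Stationary directed polymers and energy solutions of the Burgers equation}, Stochastic Process. Appl. 130 (2020); arXiv:1908.06591.

\bibitem{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, \emph{Dynamic scaling of growing interfaces}, Phys. Rev. Lett. 56 (1986), 889--892.

\bibitem{KLO} T. Komorowski, C. Landim and S. Olla, \emph{Fluctuations in Markov Processes}, Springer, 2012.

\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{Mit} I. Mitoma, \emph{Tightness of probabilities on $C([0,1];\cS')$ and $D([0,1];\cS')$}, Ann. Probab. 11 (1983), 989--999.

\bibitem{Sh1} A. Shapira, \emph{Noncooperative models of kinetically constrained lattice gases}, arXiv:2301.13559.

\bibitem{Sh2} A. Shapira, \emph{Universality in dimension 1 of kinetically constrained lattice gases}, arXiv:2608.13208.

\end{thebibliography}

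\end{document}
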